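\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\ev{\operatorname{ev}}
\def\Re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Noncommutative Plurisubharmonic Functions]
{Noncommutative Plurisubharmonic Functions:\\ No Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greene, Helton and Vinnikov classified the plurisubharmonic (plush)
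polynomials in noncommuting (nc) variables. Pascoe extended the
classification to uniformly real analytic functions on connected,
uniformly open sets containing $0$. We remove all of these hypotheses.
On an arbitrary nc open set, a symmetric free function $p$ is plush, in
the sense of the sub-mean value inequality, if and only if
\[
p=F+F^*+\mat{f\\k^*}^*\mat{I&-T\\-T^*&I}^{-1}\mat{f\\k^*},
\]
where $F,f,k,T$ are nc analytic on the whole set and $\|T(X)\|<1$.
In particular, every nc plush function is real analytic. If $p$ is
defined on all matrices, then
\[
p=\sum f_j^*f_j+\sum k_jk_j^*+F+F^*
\]
with $f_j,k_j,F$ entire, and the squares are unique up to isometries and
constants. We also prove, with no uniformity in the matrix size, that a
real analytic free function on a connected nc open set is plush as soon
as it is plush on a nonempty nc open subset.
\end{abstract}

\maketitle

\section{Introduction}

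Section \ref{subsec:defs} fixes the terminology. Section
\ref{subsec:main} recalls the known classifications and states our three
theorems. Section \ref{subsec:guide} outlines the proofs and identifies
the ideas that come from earlier work.

\subsection{NC Functions and Plurisubharmonicity}\label{subsec:defs}

\subsubsection{NC Open Sets}
Let $\mathbb M^g$ be the set of $g$-tuples $X=(X_1,\dots,X_g)$ of complex
square matrices of a common size. We write $\cH_X=\C^n$ for the space on
which $X$ acts. A nonempty set $D\subset\mathbb M^g$ is \textbf{nc open}
if it is closed under direct sums and simultaneous unitary conjugation,
and the set $D_n$ of its $n\times n$ points is open for each $n$. Some
$D_n$ may be empty or disconnected, and the sizes of neighborhoods need
not be uniform in $n$.

An \textbf{intertwiner} $\Gamma:Y\to X$ is a linear map
$\Gamma:\cH_Y\to\cH_X$ with $\Gamma Y_j=X_j\Gamma$ for all $j$. We write
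$\Gamma$ also for $I\otimes\Gamma$, and similarly suppress the identity
in the second tensor factor.

\subsubsection{NC Analytic Functions}
Let $\mathcal A,\mathcal B$ be Hilbert spaces. Suppose $\varphi$ assigns
to each $X\in D$ a bounded operator
$\varphi(X):\mathcal A\otimes\cH_X\to\mathcal B\otimes\cH_X$. We say that
$\varphi$ \textbf{respects intertwiners} if
$\Gamma\varphi(Y)=\varphi(X)\Gamma$ for every intertwiner
$\Gamma:Y\to X$. If $\varphi$ is also holomorphic on each $D_n$, we call
it \textbf{nc analytic} from $\mathcal A$ to $\mathcal B$.

\subsubsection{NC Plush Functions}
Fix a Hilbert space $\cE$; the scalar case is $\cE=\C$. A
\textbf{symmetric free function} $p$ on $D$ assigns to each $X\in D$ a
bounded self-adjoint operator $p(X)$ on $\cE\otimes\cH_X$, so that
\[
p(X\oplus Y)=p(X)\oplus p(Y),\qquad p(UXU^*)=Up(X)U^*
\quad(U\text{ unitary}).
\]
We call $p$ \textbf{nc plush} if every function
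$X\mapsto\ip{p(X)\xi}{\xi}$, $\xi\in\cE\otimes\C^n$, is plurisubharmonic
on $D_n$. That is, it is upper semicontinuous and satisfies the sub-mean
value inequality on complex lines.

For smooth $p$ this says that the complex hessian
$\partial_z\partial_{\bar z}\,p(X+zH)|_{z=0}$ is positive semidefinite.
For polynomials with real coefficients it is the notion of \cite{GHV},
because complex matrices embed $*$-homomorphically in real matrices of
twice the size.

\subsection{Main Results}\label{subsec:main}
The main theorem of Greene, Helton and Vinnikov \cite{GHV} says that the
nc plush polynomials are the finite sums
$\sum f_j^*f_j+\sum k_jk_j^*+F+F^*$ with $f_j,k_j,F$ analytic
polynomials. Greene \cite{G} showed that plushness on an nc open set
suffices. Dym, Helton, Klep, McCullough and Vol\v ci\v c \cite{DHKMV}
proved that a rational function plush near $0$ is a convex rational
function composed with an analytic one.

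The closest earlier result is due to Pascoe \cite{P1}; we quote
Theorem 1.1 of the arXiv version. He assumes that $D$ is connected,
uniformly open and contains $0$, and that $p$ is uniformly real analytic
on $D$ and plush near $0$. Here ``uniformly'' refers to neighborhoods and
bounds that are independent of the number of copies in
$X\oplus\dots\oplus X$. He concludes that $p$ is plush on $D$ and has an
essentially unique representation \eqref{eq:main}. His construction
starts from the power series of $p$ at $0$.

Our first theorem classifies all nc plush functions on all nc open sets.

\begin{theorem}\label{thm:main}
Let $p$ be a symmetric free function on an nc open set $D$. The following
are equivalent.
\begin{itemize}
\item[(a)] $p$ is nc plush.
\item[(b)] Each function $X\mapsto\ip{p(X)\xi}{\xi}$ is locally bounded
above. Moreover, for all $X,Y\in D$, every tuple $Z=\smat{X'&H\\0&Y'}$
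sufficiently close to $X\oplus Y$ satisfies
\begin{equation}\label{eq:jensen}
p(X')\preceq p(Z)_{11},\qquad p(Y')\preceq p(Z)_{22}.
\end{equation}
\item[(c)] There are Hilbert spaces $\cK_\pm$ and nc analytic functions
on $D$, namely $F$ from $\cE$ to $\cE$, $f$ from $\cE$ to $\cK_+$, $k$
from $\cK_-$ to $\cE$, and $T$ from $\cK_-$ to $\cK_+$, such that
$\|T(X)\|<1$ for every $X\in D$ and
\begin{equation}\label{eq:main}
p=F+F^*+v^*M^{-1}v,\qquad v=\mat{f\\k^*},\quad M=\mat{I&-T\\-T^*&I}.
\end{equation}
\end{itemize}
In particular, an nc plush function is real analytic on each $D_n$.
\end{theorem}

The right side of \eqref{eq:main} is a convex function of $(F,f,k,T)$;
see \eqref{eq:sup}. So every nc plush function is, globally, a convex
function composed with an analytic map. The last assertion of the theorem
is the plush counterpart of the automatic analyticity of matrix convex
functions, due to Kraus \cite{Kr} in one variable and to Pascoe and
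Tully-Doyle \cite{PTD} in several.

The second theorem gives the conclusion of \cite{GHV} with no assumption
on the form of $p$. For uniformly real analytic $p$ on $\mathbb M^g$ it
is due to Pascoe \cite{P1}.

\begin{theorem}\label{thm:squares}
Suppose that every bounded holomorphic function on each $D_n$ is
constant; for instance, $D=\mathbb M^g$. A symmetric free function $p$ on
$D$ is nc plush if and only if
\begin{equation}\label{eq:squares}
p=f^*f+kk^*+F+F^*
\end{equation}
with $F,f,k$ nc analytic on $D$. If $\cE=\C$, this reads
$p=\sum f_j^*f_j+\sum k_jk_j^*+F+F^*$, where the functions are scalar and
the sums are countable and converge locally uniformly on each $D_n$.

If $D=\mathbb M^g$, there is a representation \eqref{eq:squares} by
$\tilde F,\tilde f,\tilde k$ such that every other one satisfies
\[
f=U_1\tilde f+c_1,\qquad k^*=U_2\tilde k^*+c_2
\]
for some isometries $U_1,U_2$ and constants $c_1,c_2$.
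\end{theorem}

The third theorem removes uniformity from the local-to-global results of
\cite{G,P1}.

\begin{theorem}\label{thm:propagation}
Let $D$ be an nc open set with each $D_n$ connected. Let $p$ be a
symmetric free function that is real analytic on each $D_n$. If $p$ is nc
plush on some nc open set $D'\subset D$, then it is nc plush on $D$.
\end{theorem}

\begin{example}
Even on $\mathbb M^g$ there are plush functions that are not uniformly
real analytic. Following the idea of \cite{P3}, let $g\ge2$ and choose
nonzero homogeneous polynomials $s_n$, of increasing degrees, with $s_n$
vanishing on $n\times n$ matrices. Scale $s_n$ so that its norm exceeds
$n$ at some tuple of norm less than $1/n$. The sum $f=\sum s_n$ is finite
at each size, so $f^*f$ is nc plush. By the Cauchy estimates, $f^*f$ is
unbounded on $\{X\in\mathbb M^g:\|X\|<r\}$ for every $r>0$.
\end{example}

\begin{example}
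The upper bound in (b) cannot be dropped. For $g=1$, let $F(X)$ be the
Riesz projection of $X$ for the eigenvalue $0$. Then $F$ respects
intertwiners, so $F+F^*$ satisfies \eqref{eq:jensen} with equality. It is
not continuous.
\end{example}

\subsection{Guide to the Paper}\label{subsec:guide}
Section \ref{sec:orbits} shows that \eqref{eq:jensen} makes $p$
differentiable along similarity orbits. In Section \ref{sec:krein} the
derivative defines an indefinite inner product space. Each point of $D$
splits this space into a positive and a negative part. The central fact,
Lemma \ref{lem:harnack}, is that all these splittings give the same
topology. Then $T$ is the angular operator of the splitting. Section
\ref{sec:proofs} proves the three theorems.

The shape of \eqref{eq:main} is taken from \cite{P1}. Triangular
directions are used to split the complex hessian in \cite{DHKMV,P1}, and
\cite{P2} relates plushness to a Jensen inequality in the uniformly
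analytic setting. Jensen inequalities for compressions are a standard
tool for operator convex functions \cite{HP}. Building a Hilbert space
from first derivatives follows Kor\'anyi's proof of L\"owner's theorem
\cite{Ko}. The tuples with corner $t(W-W')$ are a familiar device
\cite{HKM,KVV,P1}, and angular operators belong to Krein space theory
\cite{B}.

\section{NC Differentiation along Similarity Orbits}\label{sec:orbits}

Throughout Sections \ref{sec:orbits} and \ref{sec:krein}, $p$ satisfies
condition (b) of Theorem \ref{thm:main}. Exchanging the two blocks shows
that \eqref{eq:jensen} also holds for lower triangular $Z$.

\subsection{Changing the Inner Product}
For $X\in D$ and invertible $S$ with $SXS^{-1}\in D$, put
\[
Q_X(S^*S)=S^*p(SXS^{-1})S .
\]
By unitary invariance the right side depends only on $P=S^*S$. Thus $Q_X$
is defined on an open set of positive matrices containing $I$. Whenever
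the right sides are defined, we have
\begin{equation}\label{eq:Qrules}
\begin{aligned}
Q_{X\oplus Y}(P\oplus P')&=Q_X(P)\oplus Q_Y(P'),\\
Q_Y(C^*PC)&=C^*Q_X(P)C,
\end{aligned}
\end{equation}
where in the second line $C:Y\to X$ is an invertible intertwiner.

\begin{lemma}\label{lem:corner}
If $X,Y\in D$ and $P$ is close to $I$, then
$Q_X(P_{11})\preceq Q_{X\oplus Y}(P)_{11}$.
\end{lemma}

\begin{proof}
Factor $P=S^*S$ with $S$ block upper triangular and close to $I$. Then
$Z=S(X\oplus Y)S^{-1}$ is upper triangular and close to $X\oplus Y$, with
first block $S_{11}XS_{11}^{-1}$. Also $P_{11}=S_{11}^*S_{11}$ and
$Q_{X\oplus Y}(P)_{11}=S_{11}^*p(Z)_{11}S_{11}$. Apply \eqref{eq:jensen}.
\end{proof}

\begin{lemma}\label{lem:C11}
Near $I$, the function $Q_X$ is differentiable in norm, with Lipschitz
derivative.
\end{lemma}

\begin{proof}
Scalar unitary matrices commute with $X^{\oplus j}$. So Lemma
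\ref{lem:corner} and \eqref{eq:Qrules} give a $\delta>0$ such that
\begin{equation}\label{eq:V}
Q_{X^{\oplus i}}(V^*\mathbf PV)\preceq V^*Q_{X^{\oplus j}}(\mathbf P)V
\end{equation}
whenever $i<j\le3$, $V:\C^i\to\C^j$ is a scalar isometry, and
$\|\mathbf P-I\|<\delta$.

Write $Q=Q_X$. Taking $\mathbf P=P_1\oplus P_2$ and $i=1$ shows that $Q$
is convex in the operator order near $I$. Hence it is bounded in norm
near $I$: above by its values at the vertices of a small cube, and below
because $Q(P)\succeq2Q(I)-Q(2I-P)$.

Fix a small $\eta>0$. Let $\|P-I\|\le\eta$, let $A=A^*$ have norm $\eta$,
and let $0\le r\le1$. In \eqref{eq:V} take
\[
\mathbf P=\mat{P&A\\A&P}\oplus P,\qquad
Ve_1=re_1+\sqrt{1-r^2}\,e_3,\qquad Ve_2=e_2 .
\]
Then $V^*\mathbf PV=\smat{P&rA\\rA&P}$. By \eqref{eq:Qrules}, the first
diagonal block of $Q_{X\oplus X}$ at this matrix is
$\frac12(Q(P+rA)+Q(P-rA))$. Comparing first diagonal blocks in
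\eqref{eq:V} gives
\begin{align*}
0&\preceq Q(P+rA)+Q(P-rA)-2Q(P)\\
&\preceq r^2\bigl(Q(P+A)+Q(P-A)-2Q(P)\bigr)\preceq cr^2I .
\end{align*}
So for unit vectors $\xi$, the functions $\ip{Q(\cdot)\xi}{\xi}$ are
uniformly bounded, convex, and semiconcave with a common constant. They
are therefore $C^{1,1}$ near $I$, with bounds independent of $\xi$. The
lemma follows by polarization.
\end{proof}

\subsection{The Derivative Kernel}
Let $K_X[A]$ be the derivative of $Q_X$ at $I$ in the direction $A$,
extended complex linearly to all matrices $A$. Then
$K_X[A]^*=K_X[A^*]$. For a linear map $\Gamma:\cH_Y\to\cH_X$ define
\[
K(X,Y)[\Gamma]=\Bigl(K_{X\oplus Y}\Bigl[\smat{0&\Gamma\\0&0}\Bigr]\Bigr)_{12}.
\]

\begin{prop}\label{prop:K}
The kernel $K$ has the following properties.
\begin{itemize}
\item[(K1)] The map $S\mapsto K_{SXS^{-1}}$ is Lipschitz near $S=I$.
\item[(K2)] $K(X,X)=K_X$, and for $X^1,\dots,X^r\in D$,
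\[
K_{X^1\oplus\dots\oplus X^r}\bigl[(A_{ij})\bigr]
=\bigl(K(X^i,X^j)[A_{ij}]\bigr).
\]
\item[(K3)] If $\Gamma:Y\to X$ is an intertwiner, then
$K(X,Y)[\Gamma]=p(X)\Gamma$. In particular $K_X[I]=p(X)$.
\item[(K4)] If $\Gamma:Y\to X$ is an intertwiner, then
$K_Y[\Gamma^*\Gamma]\preceq\Gamma^*p(X)\Gamma$.
\item[(K5)] If $\Gamma:X\to Y$ is an intertwiner, then
\[
K_Y[\Gamma\Gamma^*]\succeq
\Gamma\Gamma^*p(Y)+p(Y)\Gamma\Gamma^*-\Gamma p(X)\Gamma^* .
\]
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:Qrules}, $S^*K_{SXS^{-1}}[A]S$ is the derivative of $Q_X$ at
$S^*S$ in the direction $S^*AS$. So (K1) follows from Lemma
\ref{lem:C11}.

Differentiating \eqref{eq:Qrules} shows that $K_X[A]$ respects direct
sums and unitary conjugation of the pair $(X,A)$. Conjugating by
$zI\oplus I$ with $|z|=1$ shows that
$K_{X\oplus Y}[\smat{0&\Gamma\\0&0}]$ vanishes outside its $(1,2)$ block.
The block formula in (K2) follows by linearity. Conjugating
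$A\oplus(-A)$ to $\smat{0&A\\A&0}$ gives $K(X,X)=K_X$.

Let $\Gamma:Y\to X$ be an intertwiner. Then $C=\smat{I&0\\\eps\Gamma&I}$
commutes with $Y\oplus X$, so
\[
Q_{Y\oplus X}(C^*C)=C^*\bigl(p(Y)\oplus p(X)\bigr)C .
\]
Differentiating the $(2,1)$ block at $\eps=0$ gives (K3). Lemma
\ref{lem:corner} gives
$Q_Y(I+\eps^2\Gamma^*\Gamma)\preceq p(Y)+\eps^2\Gamma^*p(X)\Gamma$ for
small $\eps$, and (K4) follows.

Finally, $p^\sharp(X)=p(X^*)$ satisfies (b) on $\{X:X^*\in D\}$. Its
function $Q^\sharp$ is $Q^\sharp_{Y^*}(P)=PQ_Y(P^{-1})P$, so
$K^\sharp_{Y^*}[A]=Ap(Y)+p(Y)A-K_Y[A]$. Now (K5) is (K4) for $p^\sharp$
and the intertwiner $\Gamma^*:Y^*\to X^*$.
\end{proof}

\section{The Derivative as a Difference of Squares}\label{sec:krein}

\subsection{An Indefinite Inner Product}
Let $\cV$ be the algebraic direct sum, over $X\in D$, of the spaces
$\cH_X^*\otimes(\cE\otimes\cH_X)$. Let $\cH$ be a finite dimensional
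Hilbert space with orthonormal basis $(e_i)$. For a linear map
$\Gamma:\cH_X\to\cH$ and $\xi\in\cE\otimes\cH_X$, introduce the
\textbf{symbol}
\[
\Gamma U(X)\xi=\sum_i(e_i^*\Gamma\otimes\xi)\otimes e_i\in\cV\otimes\cH,
\]
formed in the summand indexed by $X$. Matrices act on the factor $\cH$,
and this action multiplies $\Gamma$ on the left. Define a hermitian form
on $\cV\otimes\cH$ and a linear map $\ev:\cV\otimes\cH\to\cE\otimes\cH$
by
\begin{gather*}
[\Gamma U(X)\xi,\ \Gamma'U(X')\xi']
=\ip{K(X',X)[\Gamma'^*\Gamma]\xi}{\xi'},\\
\ev(\Gamma U(X)\xi)=\Gamma\xi .
\end{gather*}
Both are obtained from the case $\cH=\C$ by tensoring with $\cH$.

We replace $\cV$ by its quotient by $\{y:\ev y=0,\ [y,\cV]=0\}$. By (K2),
we then have
\[
\Gamma_1U(X^1)\xi_1+\Gamma_2U(X^2)\xi_2
=(\Gamma_1\ \ \Gamma_2)\,U(X^1\oplus X^2)(\xi_1\oplus\xi_2).
\]
So every element of $\cV\otimes\cH$ is a single symbol. Put
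$\cV_0=\ker\ev\subset\cV$. For $W\in D$, define subspaces of
$\cV_0\otimes\cH_W$ by
\begin{align*}
\cN(W)&=\{\Gamma U(Y)\xi:\ \Gamma:Y\to W\text{ an intertwiner},\
\Gamma\xi=0\},\\
\cP(W)&=\{\Gamma^*U(Y)\xi:\ \Gamma:W\to Y\text{ an intertwiner},\
\Gamma^*\xi=0\},
\end{align*}
where $Y$ ranges over $D$. For every intertwiner $\Gamma:W\to W'$,
\begin{equation}\label{eq:functor}
\Gamma\cN(W)\subset\cN(W'),\qquad\Gamma^*\cP(W')\subset\cP(W).
\end{equation}
In particular, $\cN$ and $\cP$ respect direct sums and unitary
conjugation.

\begin{lemma}\label{lem:split}
The form is nonnegative on $\cP(W)$, nonpositive on $\cN(W)$, and these
subspaces are orthogonal. For each $y\in\cV_0\otimes\cH_W$ there are
$a_\eps\in\cP(W)$ and $b_\eps\in\cN(W)$ such that, as $\eps\to0$, the
numbers $[a_\eps,a_\eps]$ and $[b_\eps,b_\eps]$ stay bounded and
$[a_\eps+b_\eps,y']\to[y,y']$ for every $y'$.
\end{lemma}

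\begin{proof}
The signs follow from (K5) and (K4). Let $\Gamma U(Y)\xi\in\cN(W)$ and
$\Gamma'^*U(Y')\xi'\in\cP(W)$. Then $\Gamma'\Gamma$ is an intertwiner, so
by (K3) their product is $\ip{p(Y')\Gamma'\Gamma\xi}{\xi'}=0$.

Now write $y=\Gamma U(X)\xi$, where $\Gamma$ is a linear map with
$\Gamma\xi=0$. Put $\zeta=0\oplus\xi$ and
\[
Y_\eps=\mat{I&\eps\Gamma\\0&I}(W\oplus X)\mat{I&-\eps\Gamma\\0&I},
\]
which lies in $D$ for small $\eps$. The maps $\smat{I\\0}:W\to Y_\eps$
and $(I\ \ {-\eps\Gamma}):Y_\eps\to W$ are intertwiners. Hence
\begin{equation}\label{eq:ab}
a_\eps=\eps^{-1}(I\ \ 0)U(Y_\eps)\zeta,\qquad
b_\eps=-\eps^{-1}(I\ \ {-\eps\Gamma})U(Y_\eps)\zeta
\end{equation}
belong to $\cP(W)$ and $\cN(W)$ respectively. Their sum is
$y_\eps=(0\ \ \Gamma)U(Y_\eps)\zeta$, and $y_0=y$. By (K1), applied at
$X'\oplus W\oplus X$, we get $[y_\eps,y']\to[y,y']$ for every symbol
$y'=\Gamma'U(X')\xi'$. Also $[y_\eps,y_\eps]$ is bounded. By
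orthogonality,
\[
[a_\eps,a_\eps]=[y_\eps,a_\eps]
=\eps^{-1}\bigl\langle K_{Y_\eps}\bigl[\smat{0&\Gamma\\0&0}\bigr]\zeta,
\zeta\bigr\rangle .
\]
The last inner product vanishes at $\eps=0$ by (K2), so it is $O(\eps)$
by (K1). Thus $[a_\eps,a_\eps]$ is bounded, and so is
$[b_\eps,b_\eps]=[y_\eps,y_\eps]-[a_\eps,a_\eps]$.
\end{proof}

Let $\overline\cP(W)$ and $\overline\cN(W)$ be the Hilbert spaces
obtained by separating and completing $\cP(W)$ and $\cN(W)$ with respect
to $[\cdot,\cdot]$ and $-[\cdot,\cdot]$. The families $a_\eps,b_\eps$ are
bounded, and their products with vectors of $\cP(W)$ and $\cN(W)$
converge. So they converge weakly to vectors $y_+\in\overline\cP(W)$ and
$y_-\in\overline\cN(W)$. These are characterized by $[y_+,a]=[y,a]$ for
$a\in\cP(W)$ and $[y_-,b]=[y,b]$ for $b\in\cN(W)$. Moreover,
\[
[y,y']=\lim_{\eps\to0}\bigl([a_\eps,y'_+]+[b_\eps,y'_-]\bigr)
=[y_+,y'_+]+[y_-,y'_-].
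\]
Define a Hilbert seminorm on $\cV_0\otimes\cH_W$ by
\[
\|y\|_W^2=[y_+,y_+]-[y_-,y_-].
\]
For this seminorm $\cP(W)+\cN(W)$ is dense,
$|[y,y']|\le\|y\|_W\|y'\|_W$, and
\begin{equation}\label{eq:dual}
\|y\|_W=\sup\{|[y,z]|:z\in\cP(W)+\cN(W),\ \|z\|_W\le1\}.
\end{equation}
By \eqref{eq:functor}, $\|y\oplus y'\|^2_{W\oplus W'}
=\|y\|_W^2+\|y'\|_{W'}^2$, and $\|Vy\|_{VWV^*}=\|y\|_W$ for unitary $V$.

\subsection{Comparing Two Points}
The next lemma needs no path from $W$ to $W'$. It uses only that $D$
contains a neighborhood of $W\oplus W'$.

\begin{lemma}\label{lem:harnack}
If $W,W'\in D_n$, then $\|\cdot\|_W$ and $\|\cdot\|_{W'}$ are equivalent.
\end{lemma}

\begin{proof}
Choose $t>0$ so small that $D$ contains
\[
Z=\mat{W&t(W'-W)\\0&W'},\qquad Z'=\mat{W&0\\t(W'-W)&W'}.
\]
The maps $\smat{I\\0}:W\to Z$ and $\smat{tI\\I}:W'\to Z$ are
intertwiners. So for $b\in\cN(W)$ and $b'\in\cN(W')$, the vector
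$t(b+b')\oplus b'$ lies in $\cN(Z)$. Therefore
\[
t^2[b+b',b+b']\le-[b',b']=\|b'\|_{W'}^2 .
\]
Let $b'_\pm$ be the components of $b'$ at $W$, and let $b$ tend to
$-b'_-$. We obtain $t^2[b'_+,b'_+]\le\|b'\|^2_{W'}$, and so
\[
\|b'\|_W^2=2[b'_+,b'_+]-[b',b']\le(1+2t^{-2})\|b'\|_{W'}^2 .
\]
The intertwiners $(I\ \ 0):Z'\to W$ and $(tI\ \ I):Z'\to W'$ give the
same bound on $\cP(W')$, by the same argument with signs reversed. Hence
$\|z\|_W\le c\|z\|_{W'}$ on $\cP(W')+\cN(W')$, for a constant $c$. Now
\eqref{eq:dual} at $W'$ gives $\|y\|_{W'}\le c\|y\|_W$ for every $y$.
Exchange $W$ and $W'$ to finish.
\end{proof}

\begin{prop}\label{prop:krein}
There are a Hilbert space $\cK=\cK_+\oplus\cK_-$ and a linear map
$\cV_0\to\cK$ with dense range that carries $[\cdot,\cdot]$ to
$\ip{J\cdot}{\cdot}$, where $J=I\oplus(-I)$, with the following
properties. For each $W\in D$, the seminorm $\|\cdot\|_W$ is equivalent
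to the one induced by $\cK\otimes\cH_W$. Under the resulting
identification,
\[
\overline\cN(W)=\operatorname{ran}\mat{T(W)\\I},\qquad
\overline\cP(W)=\operatorname{ran}\mat{I\\T(W)^*},
\]
where $T(W):\cK_-\otimes\cH_W\to\cK_+\otimes\cH_W$ has norm less than
$1$. The function $T$ respects intertwiners.
\end{prop}

\begin{proof}
Fix $W_0\in D_m$. Lemma \ref{lem:harnack}, applied to $W_0$ and
$VW_0V^*$, shows that each unitary $V$ acts boundedly for
$\|\cdot\|_{W_0}$. Hence so does every $m\times m$ matrix. Put
$|y|=\|y\otimes e_1\|_{W_0}$ for $y\in\cV_0$. Using matrix units, we see
that $\|\sum y_i\otimes e_i\|_{W_0}$ is equivalent to $\sum|y_i|$.

Let $\cK$ be the separated completion of $\cV_0$ for $|\cdot|$. On it,
$[y,y']=\ip{Gy}{y'}$ with $G$ bounded and self-adjoint. By
\eqref{eq:dual}, $G$ is bounded below. Replace the inner product by the
equivalent one $\ip{|G|\cdot}{\cdot}$ and let $J=\operatorname{sgn}G$.
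For $W\in D_n$, Lemma \ref{lem:harnack} applied to $W^{\oplus m}$ and
$W_0^{\oplus n}$ gives the equivalence of seminorms. Thus
$\cK\otimes\cH_W$ is the $J$-orthogonal direct sum of the closed
subspaces $\overline\cP(W)$ and $\overline\cN(W)$.

On $\overline\cN(W)$ we have $-[b,b]=\|b\|_W^2\ge c\|b\|^2$ with $c>0$.
So this subspace is the graph of an operator $T(W)$ of norm less than
$1$, defined on a closed subspace of $\cK_-\otimes\cH_W$. A vector of
$\cK_-\otimes\cH_W$ orthogonal to that subspace is $J$-orthogonal to
$\overline\cN(W)$. It therefore lies in $\overline\cP(W)$, and so it is
zero. Thus $T(W)$ is everywhere defined. Taking $J$-orthogonal
complements identifies $\overline\cP(W)$. Finally, $T$ respects
intertwiners by \eqref{eq:functor}.
\end{proof}

\subsection{The Algebraic Representation}

\begin{prop}\label{prop:algebraic}
Formula \eqref{eq:main} holds with the function $T$ above and with
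functions $F,f,k$ that respect intertwiners.
\end{prop}

\begin{proof}
Fix $X^0\in D$ and a unit vector $w\in\cH_{X^0}$. Define
$\sigma:\cE\to\cV$ by $\sigma e=w^*U(X^0)(e\otimes w)$, so that
$\ev\sigma e=e$. For $\xi,\eta\in\cE\otimes\cH_X$ put
\begin{equation}\label{eq:u}
u(X)\xi=U(X)\xi-\sigma\xi,\qquad
\ip{\beta(X)\xi}{\eta}=[U(X)\xi-\tfrac12\sigma\xi,\ \sigma\eta].
\end{equation}
The operator $\beta(X)$ is bounded because the values of $K$ are. The
vector $u(X)\xi$ lies in $\cV_0\otimes\cH_X$, and we regard it as an
element of $\cK\otimes\cH_X$. For $y'\in\cV_0\otimes\cH_X$, the number
$[u(X)\xi,y']$ is continuous in $\xi$. So $u(X)$ is bounded, by the
closed graph theorem. Expanding $[\Gamma U(Y)\xi,U(X)\eta]$ gives, for
every linear $\Gamma:\cH_Y\to\cH_X$,
\begin{equation}\label{eq:star}
K(X,Y)[\Gamma]=\beta(X)^*\Gamma+\Gamma\beta(Y)+u(X)^*J\Gamma u(Y).
\end{equation}

Write $u=\smat{u^+\\u^-}$ according to $\cK=\cK_+\oplus\cK_-$, and define
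\[
f=u^+-Tu^-,\qquad k^*=u^--T^*u^+,\qquad F=\beta-ku^- .
\]
Then $Mu=v$. By (K3) and \eqref{eq:star},
\[
p=\beta+\beta^*+u^*Ju=F+F^*+u^*Mu,
\]
which is \eqref{eq:main}.

Now let $\Gamma:Y\to X$ be an intertwiner. We have
\[
\Gamma u(Y)\xi-u(X)\Gamma\xi
=(\Gamma\ \ {-I})\,U(Y\oplus X)(\xi\oplus\Gamma\xi),
\]
and there is a similar identity for $\Gamma^*$. Hence
\begin{equation}\label{eq:ranges}
\begin{aligned}
\operatorname{ran}\bigl(\Gamma u(Y)-u(X)\Gamma\bigr)
&\subset\overline\cN(X),\\
\operatorname{ran}\bigl(\Gamma^*u(X)-u(Y)\Gamma^*\bigr)
&\subset\overline\cP(Y).
\end{aligned}
\end{equation}
Apply $(I\ \ {-T(X)})$ to the first operator and $(-T(Y)^*\ \ I)$ to the
second. Since $T$ respects intertwiners, we get $\Gamma f(Y)=f(X)\Gamma$
and $\Gamma k(Y)=k(X)\Gamma$.

Put $d=\Gamma u(Y)-u(X)\Gamma$, so that $d^+=T(X)d^-$. By (K3),
$K(X,Y)[\Gamma]=K_X[I]\Gamma$. Substituting \eqref{eq:star} on both sides
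gives
\begin{align*}
\Gamma\beta(Y)-\beta(X)\Gamma&=-u(X)^*Jd=k(X)d^-\\
&=\Gamma k(Y)u^-(Y)-k(X)u^-(X)\Gamma .
\end{align*}
This says that $\Gamma F(Y)=F(X)\Gamma$.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{The Classification}
If $\varphi$ respects intertwiners, then, whenever all the points lie
in $D$,
\begin{equation}\label{eq:tri}
\varphi\mat{W'&t(W-W')\\0&W}
=\mat{\varphi(W')&t(\varphi(W)-\varphi(W'))\\0&\varphi(W)} .
\end{equation}
This follows from the intertwiners $\smat{I\\0}$ and $\smat{tI\\I}$. The
lower triangular analogue holds as well.

It is well known that such a $\varphi$ is nc analytic if it is locally
bounded on each $D_n$; see \cite{KVV}. Indeed, taking
$t=\delta/\|W-W'\|$ in \eqref{eq:tri}, with $\delta$ small, shows that
$\varphi$ is continuous at $W$. Then taking $W'=W+zH$ and $t=-1/z$, with
$H$ small, shows that $(\varphi(W+zH)-\varphi(W))/z$ converges as
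$z\to0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). Upper semicontinuous functions are locally bounded
above. If $Z$ is close to $X\oplus Y$, then
$Z_z=\smat{X'&zH\\0&Y'}$ lies in $D$ for $|z|\le1$. For $|z|=1$, the
tuple $Z_z$ is the conjugate of $Z$ by $zI\oplus I$, so $p(Z_z)$ and
$p(Z)$ have the same diagonal blocks. The sub-mean value inequality at
$z=0$ is then \eqref{eq:jensen}.

(b)$\Rightarrow$(c). By Proposition \ref{prop:algebraic} and the remark
above, it remains to show that $f,k,F$ are locally bounded; $T$ is
bounded already. Since $0\prec M\preceq2I$,
\begin{equation}\label{eq:lower}
p\succeq F+F^*+\tfrac12(f^*f+kk^*).
\end{equation}
Fix $W\in D$. Let $W'$ range over a small compact neighborhood of $W$,
and put $Z=\smat{W'&W-W'\\0&W}$. For each fixed $\zeta$, the numbers
$\ip{p(Z)\zeta}{\zeta}$ are bounded above. For $\zeta=0\oplus\xi$,
formulas \eqref{eq:tri} and \eqref{eq:lower} give
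\[
\ip{p(Z)\zeta}{\zeta}\ge
2\Re\ip{F(W)\xi}{\xi}+\tfrac12\|(f(W)-f(W'))\xi\|^2 .
\]
By the uniform boundedness principle, $f$ is bounded near $W$. The lower
triangular tuple bounds $k^*$ in the same way.

Next put $\Delta=F(W)-F(W')$ and $\zeta=s\xi\oplus\xi$ with $s\in\C$.
Then
\[
\ip{F(Z)\zeta}{\zeta}
=(1+|s|^2)\ip{F(W)\xi}{\xi}+(\bar s-|s|^2)\ip{\Delta\xi}{\xi},
\]
and the real part of this is bounded above by \eqref{eq:lower}. For
$s=\frac12,i,-i$, the coefficient $\bar s-|s|^2$ equals
$\frac14,\,-1-i,\,-1+i$. These numbers positively span $\C$, so
$\ip{\Delta\xi}{\xi}$ is bounded. Polarization and uniform boundedness
show that $F$ is bounded near $W$.

(c)$\Rightarrow$(a). Formula \eqref{eq:main} shows that $p$ is real
analytic. Also
\begin{equation}\label{eq:sup}
\ip{p\xi}{\xi}=\sup_y\
\bigl(2\Re\ip{F\xi}{\xi}+2\Re\ip{v\xi}{y}-\ip{My}{y}\bigr).
\end{equation}
For fixed $y$, the expression in parentheses is real affine in
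$(F,f,k,T)$ and pluriharmonic in $X$. A continuous supremum of
pluriharmonic functions is plurisubharmonic.
\end{proof}

\subsection{Sums of Squares and Their Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Formula \eqref{eq:squares} is the case $T=0$ of \eqref{eq:main}, so it
implies that $p$ is plush. Conversely, suppose $p$ is plush. Then the
bounded function $T$ is constant on each $D_n$. Since it respects
unitaries and direct sums, $T(X)=T_0\otimes I$ for a single operator
$T_0$. So $M^{-1}$ is a constant positive operator
$(R_{ij})_{i,j=1}^2$. Replacing $f$, $k$, $F$ by $R_{11}^{1/2}f$,
$kR_{22}^{1/2}$, $F+kR_{21}f$ gives \eqref{eq:squares}.

If $\cE=\C$, the continuous functions $f$ and $k^*$ involve only
separable subspaces of $\cK_\pm$. Expand them in orthonormal bases of
these subspaces. The convergence is locally uniform by Dini's theorem,
applied to traces.

Now let $D=\mathbb M^g$, and consider any representation
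\eqref{eq:squares}. Put $f_0=f-f(0)$ and $k_0=k-k(0)$. For a linear map
$\gamma:\cH_X\to\C$ let
\[
Z=\mat{0&\gamma X\\0&X},\qquad Z'=\mat{0&0\\X\gamma^*&X}.
\]
Computing as in \eqref{eq:tri}, we find
\begin{align*}
p(Z)_{22}-p(X)&=f_0(X)^*\gamma^*\gamma f_0(X),\\
p(Z')_{22}-p(X)&=k_0(X)\gamma^*\gamma k_0(X)^* .
\end{align*}
So $p$ determines the norms of the vectors $\gamma f_0(X)\xi$ and
$\gamma k_0(X)^*\xi$. Each of these two families is a linear space, since
sums correspond to direct sums of the data $(\gamma,X,\xi)$.

Starting from one representation, absorb the terms containing $f(0)$ and
$k(0)$ into $F$, and shrink $\cK_\pm$ to the closures of these two
spaces. Call the result $\tilde F,\tilde f,\tilde k$. For any other
representation, the maps
$\gamma\tilde f(X)\xi\mapsto\gamma f_0(X)\xi$ and
$\gamma\tilde k(X)^*\xi\mapsto\gamma k_0(X)^*\xi$ are well defined and
linear, and extend to the required isometries $U_1$ and $U_2$.
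\end{proof}

\subsection{From Local to Global}
We need a standard fact about positive kernels, whose proof we include.

\begin{lemma}\label{lem:continue}
Let $\Omega\subset\mathbb R^N$ be open and connected. Let $y$ be a real
analytic Hilbert space valued function on a nonempty open subset of
$\Omega$. If $\ip{y(x)}{y(x')}$ extends to a real analytic function
$\kappa$ on $\Omega\times\Omega$, then $y$ extends real analytically to
$\Omega$.
\end{lemma}

\begin{proof}
Any two germs $y_1,y_2$ obtained by continuing $y$ along paths satisfy
$\ip{y_1(x)}{y_2(x')}=\kappa(x,x')$. So the Taylor coefficients of such a
germ at $x$ have squared norms
$\partial_x^\alpha\partial_{x'}^\alpha\kappa(x,x)/\alpha!^2$. Its radius
of convergence is therefore bounded below, locally uniformly in $x$, and
$y$ continues along every path. For two germs at the same point,
expanding in terms of $\kappa$ gives $\|y_1-y_2\|^2=0$.
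\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:propagation}]
Each vector of $\cE\otimes\C^n$ involves only a finite dimensional
subspace of $\cE$. By compressing $p$, we may assume $\dim\cE<\infty$.
Using the embeddings $X\mapsto X^{\oplus j}$, it suffices to prove
plurisubharmonicity on $D_m$ when $D'_m\ne\emptyset$.

Apply Section \ref{sec:krein} to $p$ on $D'$. There $u=M^{-1}v$ is real
analytic. For $W\in D'$, let $E_W$ be the projection onto
$\overline\cN(W)$ along $\overline\cP(W)$, and put $C_W=I-2E_W$. Fix
$W_0\in D'_m$, and give $\cK\otimes\C^m$ the inner product
$\ip{y}{y'}_0=[C_{W_0}y,y']$, whose norm is $\|\cdot\|_{W_0}$. For
$W\in D'_m$, the operator $R_W=C_{W_0}C_W$ is positive and invertible for
this inner product, because $\ip{R_Wy}{y}_0=\|y\|_W^2$.

\medskip\noindent
\textbf{Step 1: $u$ extends real analytically to $D_n$ whenever
$D'_n\neq\emptyset$.}
The derivative defining $K$ exists and is real analytic on all of $D$.
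By \eqref{eq:u}, a matrix entry of $u(X)$, applied to a vector of $\cE$
and tensored with $e_1\in\C^m$, is a symbol
$y(X)=\Gamma U(X\oplus X^0)\xi$. Here $\Gamma$ and $\xi$ do not depend on
$X$, and $\Gamma\xi=0$. We have
\[
\ip{y(X)}{y(X')}_0=[y(X),y(X')]-2\lim_{\eps\to0}[b_\eps,y(X')],
\]
where $b_\eps$ is given by \eqref{eq:ab} for $y(X)$ and $W=W_0$. The
first term is a value of $K$. By \eqref{eq:ab}, the limit is the
derivative at $\eps=0$ of a value of $K$. Both extend real analytically
to $D_n\times D_n$, so Lemma \ref{lem:continue} applies.

\medskip\noindent
\textbf{Step 2: a formula for the complex hessian.}
Fix a direction $H$ and a vector $\xi\in\cE\otimes\C^m$. Let $\partial$
and $\bar\partial$ denote the derivatives in $z$ at $z=0$ along $W+zH$.
For $W\in D_m$ put
\[
q(W)=\partial\bar\partial\ip{p\,\xi}{\xi},\qquad
y(W)=(\partial u)\xi+(\bar\partial u)\xi .
\]
We must show that $q\ge0$. Let $W\in D'_m$. Since $F,v,M$ are annihilated
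by $\partial\bar\partial$, differentiating \eqref{eq:main} gives
\[
q=\ip{M(\partial u)\xi}{(\partial u)\xi}
+\ip{M(\bar\partial u)\xi}{(\bar\partial u)\xi}.
\]
Differentiating $Mu=v$ gives $\partial u^-=T^*\partial u^+$ and
$\bar\partial u^+=T\bar\partial u^-$. So
$(\partial u)\xi\in\overline\cP(W)$ and
$(\bar\partial u)\xi\in\overline\cN(W)$. On these two subspaces the
quadratic form of $M$ agrees with those of $J$ and $-J$ respectively.
Hence
\begin{equation}\label{eq:levi}
q(W)=\|y(W)\|_W^2=\ip{R_Wy(W)}{y(W)}_0\qquad(W\in D'_m).
\end{equation}

\medskip\noindent
\textbf{Step 3: continuation of $r_j(W)=R_W^{\,j}y(W)$ for
$j\in\mathbb Z$.}
We claim that all the $r_j$ extend real analytically to $D_m$. We also
claim that each point of $D_m$ has a neighborhood, in the
complexification of the real coordinates, on which they are all
holomorphic and satisfy $\|r_j\|\le L^{|j|+1}$ for some $L$.

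For small real $s$, put $\mathbf W=W_0\oplus W\oplus(W+sH)$ and
\[
\omega=P^{-1/2}\,u(P^{1/2}\mathbf WP^{-1/2})\,P^{1/2}.
\]
By Step 1, $\omega$ is real analytic in $(W,s,P)$ near
$D_m\times\{0\}\times\{I\}$. So it extends holomorphically to
nonhermitian $P=I+A$ with $A$ small. Suppose $W\in D'_m$, and write
$E=E_{\mathbf W}=E_{W_0}\oplus E_W\oplus E_{W+sH}$ and
$\mathbf u=u(\mathbf W)$. For positive $P$ near $I$, \eqref{eq:ranges}
with the intertwiners $P^{-1/2}$ and $P^{1/2}$ gives
\[
E(\omega-\mathbf u)=\omega-\mathbf u,\qquad E(P\omega-\mathbf uP)=0 .
\]
Solving these equations, we find
\[
\omega-\mathbf u=(I+EA)^{-1}E(\mathbf uA-A\mathbf u).
\]
Both sides are holomorphic in $A$, so this holds for all small $A$.

Take $A=t(e_{12}+e_{21}+e_{i3})\otimes I_m$, where the $e_{ab}$ are
$3\times3$ matrix units and $i\in\{1,2\}$. Apply the last identity to
$0\oplus0\oplus\xi$ and differentiate in $s$ at $0$. The right side
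becomes
\[
\sum_{l\ge0}(-t)^{l+1}\bigl(E(e_{12}+e_{21})\bigr)^lE\,\iota_i\,y(W),
\]
where $\iota_i$ is the inclusion of the $i$th summand. The components of
these Taylor coefficients include every alternating product of $E_{W_0}$
and $E_W$ applied to $y(W)$. Since $\omega$ is analytic, these vectors
extend to $D_m$. By the Cauchy estimates they are bounded exponentially
in $l$ on a complex neighborhood of each point. Finally, $R_W^{\,j}$ is a
linear combination of $I$ and alternating products of length at most
$2|j|$, and the absolute values of the coefficients sum to at most
$9^{|j|}$. The claim follows.

\medskip\noindent
\textbf{Step 4: no negative spectrum appears.}
Put $c_j=\ip{r_j}{r_0}_0$. Enlarging $L$, we may assume that $L>1$ and
that the holomorphic extensions of the $c_j$ satisfy
$|c_j|\le L^{|j|+1}$. The identities $\ip{r_i}{r_j}_0=c_{i+j}$ and
$q=c_1$ hold on $D'_m$. Since $D_m$ is connected, they hold on $D_m$.

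So for each $W\in D_m$, the map $x^j\mapsto c_j(W)$ is a positive
functional on Laurent polynomials. In the associated seminorm,
$\|x^j\phi\|=O(L^{|j|})$ for each Laurent polynomial $\phi$. Iterating
$\|x^{\pm1}\phi\|^2\le\|\phi\|\,\|x^{\pm2}\phi\|$ shows that
multiplication by $x^{\pm1}$ has norm at most $L$. By the spectral
theorem, there is a unique compactly supported positive measure $\mu_W$
on $\mathbb R\setminus\{0\}$ with moments $c_j(W)$, and it is carried by
$L^{-1}\le|x|\le L$.

Call $W$ \emph{good} if $\mu_W(-\infty,0)=0$, and let $G$ be the interior
of the set of good points. Since $R_W$ is positive on $D'_m$, we have
$D'_m\subset G$. We show that $G$ is closed in $D_m$. Let $B$ be a ball
in $D_m$ that meets $G$ and lies in one of the neighborhoods from Step 3.
Let $W(s)$, $0\le s\le1$, be a segment in $B$ with $W(0)\in G$. For
$j\ge0$ put
\[
\phi_j(s)=\int(1-x/L)^j\,d\mu_{W(s)}(x)\ \ge\ \mu_{W(s)}(-\infty,0).
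\]
By the binomial theorem, the $\phi_j$ extend holomorphically to a fixed
neighborhood of $[0,1]$, where $|\phi_j|\le L\,2^j$. If $W(s)$ is good,
then $|\phi_j(s)|\le L\theta^j$, where $\theta=1-L^{-2}<1$.

Suppose $W(s)$ is good for $0\le s<s_0$, where $0<s_0\le1$. Take a small
disk centered at $s_0$, and slit it along its left radius. The
two-constants theorem \cite[Section 4.3]{R} gives
\[
|\phi_j(s)|\le L\bigl(\theta^{\,h(s)}\,2^{\,1-h(s)}\bigr)^j,
\]
where $h$ is the harmonic measure of the slit. The slit disk is simply
connected, so $h(s)\to1$ as $s\to s_0$. Hence $\phi_j(s)\to0$ as
$j\to\infty$ for all $s$ near $s_0$, and the corresponding points $W(s)$
are good. It follows that the whole segment is good, and so $B\subset G$.

Thus $G$ is open, closed and nonempty, so $G=D_m$. Therefore
$q(W)=\int x\,d\mu_W\ge0$ for every $W\in D_m$.
\end{proof}

\end{document}
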